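\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of regularity for Hele-Shaw flow]{A Short Proof of Regularity for Hele-Shaw Flow\\ with Source and Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Zhang proved that a solution of the Hele-Shaw problem with source and drift which is almost monotone in a wide cone of directions has a Lipschitz free boundary. Under further assumptions they obtained non-degeneracy and, for zero drift, $C^{1,\gamma}$ regularity. We derive all three statements from one improvement of flatness, using only explicit barriers and interior estimates for the Laplacian. The further assumptions turn out to be unnecessary: for every Lipschitz drift the solution is non-degenerate and the free boundary is $C^{1,\gamma}$ in space.
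\end{abstract}

\maketitle

\section{Introduction}

Fix a Lipschitz vector field $\vec b$ on $\R^d$ and a function $0\le f\in C^{\bar\gamma}(\R^d)$, where $\bar\gamma\in(0,1)$. This paper concerns non-negative solutions $u(x,t)$ of
\begin{equation}\label{HS}
\left\{\begin{aligned}
-\Delta u&=f &&\text{in }\{u>0\},\\
u_t&=|\nabla u|^2+\vec b\cdot\nabla u\quad &&\text{on }\partial\{u>0\}.
\end{aligned}\right.
\end{equation}
The second line says that the \emph{free boundary} $\partial\{u>0\}$ moves along its outer normal $n$ with velocity $|\nabla u|-\vec b\cdot n$. For $f=0$ and $\vec b=0$ this is the classical Hele-Shaw flow. Sources and drifts arise in models of tumor growth \cite{PQV} and crowd motion \cite{MRS}.

For the classical flow, Choi, Jerison and Kim \cite{CJK,CJK2} showed that free boundaries with small Lipschitz constant become smooth. Their work builds on Caffarelli's theory of monotonicity cones \cite{CS}. Kim and Zhang \cite{KZ} brought this approach to \eqref{HS}. Our purpose is to give a short proof of their main theorem, in the following stronger form.

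\medskip
\noindent{\bf Main theorem:} {\it If a solution of \eqref{HS} is monotone in a sufficiently wide cone of directions down to a sufficiently small scale, then it is monotone in a narrower cone at all scales. Moreover it grows at least linearly away from its free boundary, and the free boundary is $C^{1,\gamma}$ at each time.}
\medskip

In \cite{KZ} the three conclusions have three different proofs. Monotonicity comes from an iteration with sup-convolutions of variable radius, corrected by means of a boundary Harnack inequality for superharmonic functions. Non-degeneracy comes from a second sup-convolution argument and a Carleson-type estimate. It requires a Lipschitz source and two hypotheses on the time dependence of $u$. The $C^{1,\gamma}$ regularity is obtained for global solutions with $\vec b=0$, through weak solutions and the regularity theory of the obstacle problem \cite{B}.

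More recently, Zhang \cite{Z} built on \cite{KZ} to prove $C^1$ regularity in space and time in the presence of a drift, with a logarithmic modulus in space. He assumes cone monotonicity, non-degeneracy and a bound on $u_t$ at an interior point. For zero drift and a positive Lipschitz source, Collins, Kim and Munoz \cite{CKM} proved non-degeneracy of global solutions whose initial support satisfies an interior ball condition.

Our proof belongs instead to the linearization method of De Silva \cite{D}. The closest earlier work is that of Chang-Lara and Guillen \cite{CG}. For $f=0$ and $\vec b=0$ they showed that solutions close to a planar front
\begin{equation}\label{front}
a(t)\Big(x\cdot\nu-\int_t^0a\Big)_+
\end{equation}
have $C^{1,\gamma}$ free boundaries in space. They identified the linearized problem \eqref{linear} used below. Their proof combines a Harnack inequality, compactness, a bootstrap on difference quotients and a Liouville theorem for nonlocal equations. The idea of correcting a time-dependent slope $a(t)$ at each scale comes from the work of De Silva, Forcillo and Savin \cite{DFS} on the Stefan problem; see \cite{FFGJ} for the inhomogeneous case. From \cite{KZ} we borrow two ideas, but no results: to follow a streamline of the drift, and to absorb the lower order terms with a growth bound of exponent less than two.

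\medskip
$\circ$ {\it Ingredients of the proof:}
\smallskip

There are two steps. In both we divide $u$ by a function of time and change the time variable accordingly. This leaves the form of \eqref{HS} unchanged, and it is why no hypothesis on $u_t$ is needed.

The first step shows that near a free boundary point $u$ is close to a front \eqref{front}. We compare $u$ with two explicit one-dimensional solutions, both driven by the value of $u$ at an interior point. One of them ends just short of the given free boundary point and the other just beyond it. This forces $u$ to lie between them.

The second step improves the flatness. We solve the linearized problem in a long strip by a finite Fourier sum, with data read from $u$ on the side of the strip that lies inside the positive set. What $u$ does at the far ends of the strip, or in the distant past, has an exponentially small effect at the center. The explicit solution is therefore a barrier from above and from below, up to a negligible error. No compactness argument is involved, and so no Harnack inequality at the free boundary is needed.

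We never compare two viscosity solutions with each other. The facts about elliptic equations that we quote are the maximum principle, the mean value inequality, and the interior Harnack, gradient and Schauder estimates for the Laplacian \cite{GT}.

\subsection{Statement of results and outline}

We write $\calQ_r:=B_r\times(-r,r)$ and $W_{\theta,\mu}:=\{z: z\cdot\mu\ge|z|\cos\theta\}$ for a unit vector $\mu$. The positive set and the free boundary at time $t$ are $\Omega_u(t):=\{u(\cdot,t)>0\}$ and $\Gamma_u(t):=\partial\Omega_u(t)\cap B_2$. Let $L\ge1$ be a bound for $f$, $|\vec b|$ and the Lipschitz constant of $\vec b$ in $B_2$. Viscosity solutions and $(\eps,\kappa)$-monotonicity are defined in Section \ref{S2}.

\begin{thm}\label{TA}
For each $\theta'\in(0,\frac\pi2)$ there is $\theta_0=\theta_0(d,\theta')\in(\theta',\frac\pi2)$ with the following property. Let $\alpha\in(0,1)$. Put $\kappa:=0$ if $f$ is constant and $\kappa:=\eps^\alpha$ otherwise. Let $u$ be a viscosity solution of \eqref{HS} in $\calQ_2$ such that
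\begin{itemize}
\item $u$ is $(\eps,\kappa)$-monotone with respect to $W_{\theta,\mu}$ for some $\theta\in(\theta_0,\frac\pi2)$,
\item $m:=\inf_{|t|<2}u(\mu,t)>0$.
\end{itemize}
If $\eps$ is small, depending on $d,\theta',\alpha,\bar\gamma,m,L,\|f\|_{C^{\bar\gamma}}$ and $\|u\|_{L^\infty(\calQ_2)}$, then in $\calQ_1$ the function $u$ is non-decreasing in every direction of $W_{\theta',\mu}$. Consequently $\Gamma_u(t)\cap B_1$ is a Lipschitz graph for $|t|<1$.
\end{thm}

Near the free boundary more is true, under a weaker hypothesis.

\begin{thm}\label{TB}
Let $u$ satisfy the two hypotheses of Theorem \ref{TA} with $\kappa=0$, whether or not $f$ is constant. There are $\gamma=\gamma(d)\in(0,1)$, and $\eps_0,r_*,c>0$ depending only on $d,\theta',m,L$, such that the following holds for $\eps\le\eps_0$ and $|t|<1$.
\begin{itemize}
\item[(i)] If $x\in\Omega_u(t)\cap B_{17/16}$ and $\dist(x,\Gamma_u(t))<r_*$, then $\partial_eu(x,t)\ge c$ for all unit vectors $e\in W_{\theta',\mu}$. In particular
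\[
u(x+s\mu,t)\ge cs\qquad\text{for }x\in\Gamma_u(t)\cap B_1\text{ and }0<s<r_*.
\]
\item[(ii)] Near each of its points in $B_1$, the set $\Gamma_u(t)$ is a $C^{1,\gamma}$ graph in the direction $\mu$, with bounds depending only on $d,\theta',m,L$.
\end{itemize}
\end{thm}

\begin{remark}
These statements contain Theorems A and B of \cite{KZ}. There too, $C^{1,\gamma}$ regularity is meant at each fixed time \cite[Corollary 6.3]{KZ}, and non-degeneracy is established near the free boundary \cite[Theorem 7.5]{KZ}; for the rest of the positive set see Remark \ref{Rfar}. The lower bound in \cite[Theorem A]{KZ} is stated for $u(-\mu,t)$, which implies ours by \eqref{mono} below.
\end{remark}

Section \ref{S2} contains the definitions, the rescaling and the growth bound. The two steps described above are carried out in Sections \ref{S3} and \ref{S4}. Both theorems are deduced in Section \ref{S5}.

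\section{Preliminaries}\label{S2}

We take $\mu=e_d$ and write $x=(x',y)\in\R^{d-1}\times\R$. Unless we say otherwise, $C$ denotes a constant depending only on $d$. Let $\Omega_u:=\{u>0\}$, whose closure and boundary are taken in space-time, and set
\[
H[\phi]:=\phi_t-|\nabla\phi|^2-\vec b\cdot\nabla\phi .
\]

\subsection{Viscosity solutions and rescaling}

We use the notion of solution from \cite{K,KZ}. Since we will change coordinates, we allow $f$ and $\vec b$ to depend continuously on $t$.

\begin{definition}
A continuous function $u\ge0$ is a \emph{viscosity solution} of \eqref{HS} if the following hold for all $\phi\in C^{2,1}_{x,t}$ and all points $P=(x_0,t_0)$ with $u(P)=0$.
\begin{itemize}
\item[(S1)] For each $t$, $u(\cdot,t)$ is a classical solution of $-\Delta u=f$ in $\Omega_u(t)$.
\item[(S2)] If $P\in\overline{\Omega_u}$ is a local maximum point of $u-\phi$ in $\overline{\Omega_u}\cap\{t\le t_0\}$, and $\Delta\phi+f<0$ at $P$, then $H[\phi](P)\le0$.
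\item[(S3)] If $P$ is a local minimum point of $u-\phi$ in $\{t\le t_0\}$, and $\nabla\phi\ne0$ and $\Delta\phi+f>0$ at $P$, then $H[\phi](P)\ge0$.
\end{itemize}
\end{definition}

\begin{remark}
The viscosity form of the interior equation is equivalent to (S1). Indeed, adding $\pm k(t-t_0)^2$ to a test function and letting $k\to\infty$ gives the equation at each fixed time, and $f$ is H\"older continuous. In (S3) the hypotheses force $x_0\in\Gamma_u(t_0)$.

Condition (S2) is imposed on the space-time boundary $\partial\Omega_u$, as in \eqref{HS} and \cite{CJK2}. In \cite{KZ} the free boundary is written as the union of the slices $\Gamma_u(t)$, which is the same set unless the support jumps. The comparison principle used there requires the present reading. Otherwise, for $f=1$, $\vec b=0$ and $t<1$, the function $t_+(1-|x|^2)_+/(2d)$ would be a subsolution emerging from zero data.
\end{remark}

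\begin{lemma}\label{Lscale}
Let $u$ be a viscosity solution, let $h>0$, and let $a(t)>0$ and $X(t)\in\R^d$ be $C^1$. Then
\[
v(x,\tau):=\frac{u(X(t)+hx,t)}{h\,a(t)},\qquad \tau:=-\frac1h\int_t^0a,
\]
is a viscosity solution with source $\tilde f=hf/a$ and drift $\tilde b=(\vec b+X')/a$, where $f$ and $\vec b$ are evaluated at $(X(t)+hx,t)$.
\end{lemma}

\begin{proof}
(S1) is clear. In (S2) and (S3) we may assume that the test function $\tilde\phi$ for $v$ vanishes at the point in question. Then $\phi(X(t)+hx,t):=h\,a(t)\tilde\phi(x,\tau)$ is a test function for $u$. At that point the term of $\phi_t$ containing $a'$ vanishes, so
\[
H[\phi]=a^2\big(\tilde\phi_\tau-|\nabla\tilde\phi|^2-\tilde b\cdot\nabla\tilde\phi\big),\qquad \Delta\phi+f=\frac ah\big(\Delta\tilde\phi+\tilde f\big).\qedhere
\]
\end{proof}

When $a$ and $X$ are given on a closed interval, we extend them slightly beyond it. When we work with $v$, the operator $H$ is formed with $\partial_\tau$ and $\tilde b$.

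\subsection{Monotonicity assumption and growth}

\begin{definition}[\cite{KZ}]
The function $u$ is \emph{$(\eps,\kappa)$-monotone} with respect to $W_{\theta,\mu}$ in $\calQ_2$ if
\[
(1+\kappa\eps)\,u(x,t)\le u(\bar x+\eps'\mu,t)
\]
whenever $|t|<2$, $\eps'\ge\eps$, $|\bar x-x|<\eps'\sin\theta$, and the points $x$, $\bar x$, $\bar x+\eps'\mu$ lie in $B_2$.
\end{definition}

From now on $u$ satisfies the two hypotheses of Theorem \ref{TA} with some $\kappa\ge0$. The angle $\theta_0$ will be fixed in Section \ref{S5}. We always assume $\cos\theta_0\le\frac1{32d}$ and $\eps<\frac18\cos\theta_0$. Monotonicity will be used only in the form
\begin{equation}\label{mono}
u(x+z,t)\ge(1+\kappa\eps)\,u(x,t)\qquad\text{if }z\in W_{\theta_0,e_d},\ |z|\ge\eps\text{ and }x,\,x+z\in B_{7/4}.
\end{equation}
To see this, divide $z$ into equal parts to reduce to $\eps\le|z|\le2\eps$. If $\varphi\le\theta_0$ is the angle between $z$ and $e_d$, then $\eps':=|z|/\cos\varphi$ lies in $[\eps,\frac14)$ and $|z-\eps'e_d|=\eps'\sin\varphi<\eps'\sin\theta$.

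\begin{lemma}\label{Lgrowth}
There is $c_0=c_0(d,m)>0$ such that
\[
u(x+se_d,t)\ge c_0s^{3/2}\qquad\text{if }(x,t)\in\overline{\Omega_u},\ x\in B_{5/4}\text{ and }2\eps\le s\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
By continuity we may assume $u(x,t)>0$. Let $\bar x:=x+\eps e_d$. By \eqref{mono}, $u(\cdot,t)$ is positive, hence superharmonic, in the convex set $D:=(\bar x+W_{\theta_0,e_d})\cap B_{7/4}$. Also by \eqref{mono}, it is at least $m$ in $B_{1/16}(\frac32e_d)\subset D$.

Put $\zeta(z):=z_d-|z|/(2d)$ and $S:=\{\zeta>0\}\cap B_{1/4}$. The points $\bar x+z$ with $z\in\overline S\cap\partial B_{1/4}$ lie in $D$, at distance at least $1/C$ from $\partial D$. The mean value inequality along a chain of balls gives $u\ge m/C$ at these points. Since $\zeta\le|z|$, we have in $S$
\[
\Delta\zeta^{3/2}=\tfrac34\zeta^{-1/2}\big(|\nabla\zeta|^2+2\zeta\Delta\zeta\big)\ge\tfrac34\zeta^{-1/2}\Big(\big(1-\tfrac1{2d}\big)^2-\tfrac{d-1}d\Big)\ge0 .
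\]
The maximum principle yields $u(\bar x+z,t)\ge(m/C)\zeta(z)^{3/2}$ in $S$. Now take $z=(s-\eps)e_d$.
\end{proof}

\subsection{Streamlines and flatness}\label{SSstream}

Fix $|t_0|<1$ and $x_0\in\Gamma_u(t_0)\cap B_{9/8}$, and let $Y'=-\vec b(Y)$ with $Y(0)=x_0$. In Sections \ref{S3} and \ref{S4} we replace $u$ by $u(x+Y(t),t_0+t)$, keeping the names $u,f,\vec b$. By Lemma \ref{Lscale} the new drift is $\vec b(x+Y)-\vec b(Y)$. Thus
\begin{equation}\label{frame}
0\in\Gamma_u(0),\qquad\text{and}\qquad 0\le f\le L,\quad|\vec b(x,t)|\le L|x|\quad\text{in }\calQ^*:=\overline{B}_{1/16}\times[-\tfrac1{16L},0].
\end{equation}
Since $x+Y(t)\in B_{5/4}$ for $(x,t)\in\calQ^*$, both \eqref{mono} and Lemma \ref{Lgrowth} remain valid in $\calQ^*$.

\begin{definition}\label{Dflat}
Let $\nu$ be a unit vector and $a\in C^1([-T,0])$, and put $p(x,t):=x\cdot\nu-\int_t^0a$. We call $u$ \emph{$\delta$-flat at scale $r$}, with normal $\nu$ and slope $a$, if
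\[
Q:=\overline B_r\times[-T,0]\subset\calQ^*,\qquad\int_{-T}^0a=r,\qquad a\ge Lr/\delta^2,
\]
and
\[
u\ge a\,(p-\delta r)\ \text{ in }Q,\qquad u\le a\,(p+\delta r)\ \text{ in }Q\cap\overline{\Omega_u}.
\]
\end{definition}

The lower bound on $a$ makes the source and the drift errors of size $\delta^2$. No estimate below depends on $a'$ or on an upper bound for $a$.

\section{Almost monotone solutions are flat}\label{S3}

In this section we trap $u$ between two one-dimensional solutions.

\begin{proposition}\label{Pstart}
Let $\delta\in(0,1)$, and let $\frac\pi2-\theta_0$ be small depending on $d$ and $\delta$. There are $r_0,\eps_0>0$, depending only on $d,\delta,m,L$, such that if $\eps\le\eps_0$ then $u$ is $\delta$-flat at scale $r_0$ with normal $e_d$.
\end{proposition}

\begin{proof}
We will choose $\eta=\eta(d,\delta)$ small, and then $h=h(d,\delta,m,L)$ small. We require $\cos\theta_0\le\eta^3/14$ and $\eps\le\eta^2h/4$.

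\medskip
1. {\it Normalization.} Pick a smooth function $g(t)$ with
\[
(1-\eta^2)g(t)\le\max\big\{u(he_d,t),\,c_0(h/4)^{3/2}\big\}\le g(t),
\]
and apply Lemma \ref{Lscale} with $X=0$ and $a=g/h$. This gives
\[
v(x,\tau)=\frac{u(hx,t)}{g(t)},\qquad\tau=-\frac1{h^2}\int_t^0g .
\]
We consider $v$ for $x\in Z:=\{|x'|\le3/\eta,\ |y|\le2\}$ and $\tau_1:=-\frac38\le\tau\le0$. Note that $h^2/g\le8h^{1/2}/c_0$. So for small $h$ this region corresponds to a subset of $\calQ^*$, and \eqref{frame} gives $0\le\tilde f\le\eta^2$ and $|\tilde b|\le\eta^2$ there.

For $x,\bar x\in Z$ with $\bar y\ge y+\eta^2$ we have
\begin{equation}\label{order}
v(\bar x,\tau)\ge v(x,\tau),\qquad\text{and}\qquad v(\bar x,\tau)>0\ \text{ if }(x,\tau)\in\overline{\Omega_v}.
\end{equation}
Indeed, $Z$ has diameter at most $7/\eta$, so \eqref{mono} gives the first inequality even when $\bar y\ge y+\eta^2/2$. The second follows, because $v(x+\frac12\eta^2e_d,\tau)>0$ by Lemma \ref{Lgrowth}. The choice of $g$ and Lemma \ref{Lgrowth} also give
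\begin{equation}\label{top}
v(e_d,\tau)\le1,\qquad\text{and}\qquad v(e_d,\tau)\ge1-\eta^2\ \text{ if }v(\tfrac34e_d,\tau)>0 .
\end{equation}

\medskip
2. {\it Barriers.} For $|\lambda-1|\le3\eta$ define
\[
\ell(\tau):=\sqrt{\lambda^2+2\tau},\qquad U=U^\lambda:=1-\frac{1-y}{\ell(\tau)},\qquad\omega:=\eta+\eta^2\big(|x'|^2-d(1-y)^2\big).
\]
The positive part of $U$ is a planar solution of the classical problem. It equals $1$ on $\{y=1\}$ and has its free boundary at $y=1-\ell$. We have $\frac13\le\ell\le\frac43$ and $\ell(\tau_1)=\frac12+O(\eta)$. In $Z$ we have $\omega\ge\eta/2+\eta^2|x'|^2$, with $\omega\le\eta$ when $x'=0$. Moreover $\omega_y=O(\eta^2)$, $|\nabla\omega|^2=O(\eta^2)$ and $U_\tau=(1-U)/\ell^2$. Therefore
\[
\Delta(U\pm\omega)=\mp2\eta^2,\qquad\nabla(U\pm\omega)\neq0,\qquad H[U\pm\omega]=-U/\ell^2+O(\eta^2),
\]
with dimensional constants. For small $\eta$ it follows that
\begin{align}
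U+\omega\le0&\quad\Longrightarrow\quad H[U+\omega]>0\ \text{ and }\ y\le1-\ell-\eta^2,\label{super}\\
U-\omega\ge0&\quad\Longrightarrow\quad H[U-\omega]<0\ \text{ and }\ y\ge1-\ell+\eta^2.\label{sub}
\end{align}

\medskip
3. {\it Comparison.} Let $x_1:=(1-\ell(\tau_1))e_d$ and
\[
K_\pm:=\{|x'|\le3/\eta,\ -1\le y\le1\pm\eta^2\}\times[\tau_1,0].
\]
The \emph{top}, \emph{bottom} and \emph{side} of $K_\pm$ are the parts where $y=1\pm\eta^2$, $y=-1$ and $|x'|=3/\eta$, respectively. We claim:
\begin{itemize}
\item[(a)] if $v(x_1,\tau_1)=0$, then $v<U+\omega$ in $K_-\cap\overline{\Omega_v}$;
\item[(b)] if $v(x_1,\tau_1)>0$, then $v>U-\omega$ in $K_+$.
\end{itemize}

Suppose that the conclusion of (a) fails, for the first time at $\tau_*$. The maximum of $v-U-\omega$ over $K_-\cap\overline{\Omega_v}\cap\{\tau\le\tau_*\}$ is then non-negative, and is attained at a point $P$ with time $\tau_*$. By \eqref{order} and \eqref{top}, $v\le1$ in $K_-$. Since $U+\omega>1$ on the top and on the side, $P$ lies on neither.

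Next, $v(-\frac12e_d,\tau_*)=0$. If $\tau_*=\tau_1$ this follows from \eqref{order}. If $\tau_*>\tau_1$ it follows by continuity from earlier times, because $U+\omega<0$ at $-\frac12e_d$. Hence, by \eqref{order}, $P$ is not on the bottom.

As $\Delta(U+\omega)<-\tilde f$, (S1) forces $v(P)=0$, and so \eqref{super} applies at $P$. If $\tau_*=\tau_1$, then \eqref{order} gives $v(x_1,\tau_1)>0$, contrary to the hypothesis. If $\tau_*>\tau_1$, we contradict (S2). This proves (a).

Now suppose that the conclusion of (b) fails, for the first time at $\tau_*$. Let $P$ minimize $v-U+\omega$ over $K_+\cap\{\tau\le\tau_*\}$. It has time $\tau_*$, and $U-\omega\ge v\ge0$ at $P$. This excludes the side and the bottom, and shows that \eqref{sub} applies at $P$.

Next, $v(\frac34e_d,\tau_*)>0$. If $\tau_*=\tau_1$ this follows from \eqref{order}. If $\tau_*>\tau_1$ it follows by continuity, because $U-\omega\ge\frac14-\eta$ at $\frac34e_d$. So \eqref{order} and \eqref{top} give $v\ge1-\eta^2>U-\omega$ on the top at time $\tau_*$, and $P$ is not on the top.

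As $\Delta(U-\omega)>0$, (S1) forces $v(P)=0$. If $\tau_*=\tau_1$, then \eqref{sub} and \eqref{order} give $v(P)\ge v(x_1,\tau_1)>0$, which is impossible. If $\tau_*>\tau_1$, we contradict (S3). This proves (b).

\medskip
4. {\it Conclusion.} For each $\lambda$, one of (a) and (b) applies. Recall that $(0,0)\in\overline{\Omega_v}$ and $v(0,0)=0$. For $\lambda=1-3\eta$ we have $U+\omega<0$ at $(0,0)$, so it must be (b). For $\lambda=1+3\eta$ we have $U-\omega>0$ at $(0,0)$, so it must be (a). Thus in $\overline B_{1/2}\times[\tau_1,0]$,
\[
v\ge U^1-C\eta,\qquad\text{and}\qquad v\le U^1+C\eta\ \text{ on }\overline{\Omega_v}.
\]
Take $\ell=\sqrt{1+2\tau}\in[\frac12,1]$, $a:=g/(h\ell)$ and $r_0:=h/2$. Then $\int_t^0a=h(1-\ell)$, which equals $r_0$ at $\tau=\tau_1$. With $\nu=e_d$ we have
\[
g(t)\,U^1(x,\tau)=a(t)\,p(hx,t),\qquad g\le2ar_0,\qquad a\ge c_0h^{1/2}/8 .
\]
So Definition \ref{Dflat} is satisfied once $2C\eta\le\delta$ and $c_0h^{1/2}/8\ge Lr_0/\delta^2$, which holds for small $h$.
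\end{proof}

\section{Improvement of flatness}\label{S4}

This section uses \eqref{frame}, but not the monotonicity of $u$.

\begin{proposition}\label{Pimprove}
There are dimensional constants $\bar\delta,\rho\in(0,\frac18]$ and $C$ with the following property. If $u$ is $\delta$-flat at scale $r$ with normal $\nu$ and slope $a$, and $\delta\le\bar\delta$, then $u$ is $\frac\delta2$-flat at scale $\rho r$, with a normal $\bar\nu$ and a slope $\bar a$ such that
\[
|\bar\nu-\nu|+|\bar a/a-1|\le C\delta .
\]
\end{proposition}

\begin{proof}
After a rotation, $\nu=e_d$. Let $R$ be a large dimensional constant, to be fixed in Step 3. In this proof $C$ does not depend on $R$, while the constants in $O(\cdot)$ depend on $d$ and $R$ only. We take $\delta$ small depending on $d$ and $R$. Set
\[
h:=\frac r{2dR},\qquad\sigma:=\frac{\delta r}h=2dR\delta,\qquad X(t):=\Big(\int_t^0a\Big)e_d,
\]
and let $v$ be given by Lemma \ref{Lscale}. The box
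\[
K:=\{x'\in[-R,R]^{d-1},\ -\tfrac12\le y\le1\}\times[-R,0]
\]
corresponds to a subset of the cylinder $Q$ in Definition \ref{Dflat}. Hence in $K$,
\begin{equation}\label{flat}
v\ge y-\sigma,\qquad v\le y+\sigma\ \text{ on }\overline{\Omega_v},\qquad0\le\tilde f\le\sigma^2,\qquad|\tilde b+e_d|\le\sigma^2 .
\end{equation}
The \emph{top}, \emph{bottom}, \emph{side} and \emph{initial face} of $K$ are the parts where $y=1$, $y=-\frac12$, $\max_{i<d}|x_i|=R$ and $\tau=-R$, respectively.

\medskip
1. {\it The linearized problem.} On the top, $(v-1)/\sigma$ is continuous and bounded by $1$ in absolute value. Extend it continuously, with the same bound, to a function of period $4R$ in each of $x_1,\dots,x_{d-1}$. By the Stone--Weierstrass theorem there is a real-valued finite sum
\[
G(x',\tau)=\sum_kG_k(\tau)e^{ik\cdot x'},\qquad k\in\tfrac\pi{2R}\mathbb Z^{d-1},
\]
with smooth coefficients, such that $|G|\le2$ for $-R\le\tau\le0$ and
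\begin{equation}\label{data}
|G-(v-1)/\sigma|\le\tfrac1{30}e^{-R/8}\qquad\text{on the top of }K.
\end{equation}
In particular $|G_k|\le2$. Define $\beta_k(\tau)$ and $V$ by
\[
\frac{\sinh|k|}{|k|}\,\beta_k'+\cosh|k|\,\beta_k=G_k,\qquad\beta_k(-R)=0,
\]
\[
V(x,\tau):=\sum_k\Big(\beta_k(\tau)\cosh(|k|y)+\beta_k'(\tau)\frac{\sinh(|k|y)}{|k|}\Big)e^{ik\cdot x'},
\]
where $\sinh(|k|y)/|k|$ means $y$ if $k=0$. Then $V$ is real and smooth, and term by term we see that
\begin{equation}\label{linear}
\Delta V=0,\qquad V_\tau=V_y\ \text{ on }\{y=0\},\qquad V=G\ \text{ on }\{y=1\}.
\end{equation}
The equation for $\beta_k$ gives $|\beta_k|\le2/\cosh|k|$, and then $|\beta_k'|\le4|k|/\sinh|k|$. Therefore, for $|y|\le\frac12$ and $0\le j\le3$,
\begin{equation}\label{Vbound}
|D_x^jV|\le C\sum_k(1+|k|)^4e^{-|k|/2}\le CR^{d-1}=:N .
\end{equation}
We may assume $N\ge2$. The maximum principle in the periodic strip $\{0<y<1\}$ then shows that $|V|\le N$ in all of $K$.

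The side and the initial face will be handled by
\[
E(x,\tau):=e^{-R/8}\cos\big(y+\tfrac12\big)\Big(e^{-\tau/4}+\sum_{i<d}\cosh\frac{x_i}4\Big).
\]
Since $\cos\frac32>\frac1{15}$ and $\tan\frac12>\frac12$, we have in $K$
\begin{equation}\label{E}
E\ge\tfrac1{15}e^{-R/8},\qquad\Delta E\le-\tfrac12E,\qquad E_\tau-E_y\ge\tfrac14E\ \text{ on }\{y=0\}.
\end{equation}
On the side and on the initial face, $E\ge\frac1{30}e^{R/8}\ge N+2$ if $R$ is large.

\medskip
2. {\it Comparison.} We claim that in $K$,
\begin{equation}\label{approx}
v\ge y+\sigma(V-E)+O(\sigma^2),\qquad\text{and}\qquad v\le y+\sigma(V+E)+O(\sigma^2)\ \text{ on }\overline{\Omega_v}.
\end{equation}
For $\lambda\in[0,N+2]$ and either choice of sign, let $\Psi:=V\pm(E+\lambda)$ and $\psi(x',\tau):=\Psi(x',0,\tau)$. Define
\[
\Phi=\Phi^\pm_\lambda:=y+\sigma\Psi(x',y,\tau)+\sigma\big[\psi(x',\tau)-\Psi\big(x',-\sigma\psi(x',\tau),\tau\big)\big].
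\]
The bracket makes $\Phi$ vanish on the graph $y=-\sigma\psi$. This matters because we control $V_\tau$ only on $\{y=0\}$.

The bracket equals $\sigma\psi\int_0^1\Psi_y(x',-s\sigma\psi,\tau)\,ds$. By \eqref{Vbound}, it is $O(\sigma)$ together with its first two derivatives in $x'$. Hence
\[
\Phi=y+\sigma\Psi+O(\sigma^2)\quad\text{and}\quad\Delta\Phi=\pm\sigma\Delta E+O(\sigma^2)\quad\text{in }K,
\]
and $\nabla\Phi=e_d+\sigma\nabla\Psi+O(\sigma^2)$ for $|y|\le\frac12$. In particular the graph $y=-\sigma\psi$ is the whole zero set of $\Phi$ in $K$, and $\nabla\Phi\ne0$ on it.

Differentiate the identity $\Phi(x',-\sigma\psi,\tau)=0$ in $\tau$. Since $\psi_\tau=O(1)$ by \eqref{linear} and \eqref{Vbound}, we find on the graph
\[
\Phi_\tau=\sigma\psi_\tau\Phi_y=\sigma\psi_\tau+O(\sigma^2).
\]
By \eqref{flat} we also have $|\nabla\Phi|^2+\tilde b\cdot\nabla\Phi=\sigma\Psi_y(x',0,\tau)+O(\sigma^2)$ there. So \eqref{linear} gives
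\[
H[\Phi]=\pm\sigma(E_\tau-E_y)(x',0,\tau)+O(\sigma^2)\qquad\text{on }\{\Phi=0\}.
\]
In view of \eqref{E}, for small $\sigma$ we conclude that
\begin{equation}\label{strict}
\pm\big(\Delta\Phi^\pm_\lambda+\tilde f\big)<0\ \text{ in }K,\qquad\pm H[\Phi^\pm_\lambda]>0\ \text{ on }K\cap\{\Phi^\pm_\lambda=0\}.
\end{equation}

Consider the minimum of $\Phi^+_\lambda-v$ over $K\cap\overline{\Omega_v}$. It is continuous in $\lambda$, and by \eqref{flat} it is positive for $\lambda=N+2$. Suppose that it vanishes for some $\lambda$, at a point $P$. By \eqref{data} and \eqref{E}, $P$ is not on the top. It is not on the side or the initial face, where $\Psi\ge2$. It is not on the bottom, which does not meet $\overline{\Omega_v}$. But then \eqref{strict} contradicts (S1) if $v(P)>0$, and (S2) if $v(P)=0$. Hence the minimum is positive also for $\lambda=0$, which is the upper bound in \eqref{approx}.

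The lower bound follows in the same way from the minimum of $v-\Phi^-_\lambda$ over all of $K$. Now $\Psi\le-2$ on the side and the initial face, the bottom is excluded because $\Phi^-_\lambda<0\le v$ there, and (S3) replaces (S2).

\medskip
3. {\it The new front.} Let $s:=R^{-d-1}$, and restrict attention to $|x|\le3s$ and $-2s\le\tau\le0$. There $E\le Ce^{-R/8}$. Since $v(0,0)=0$ and $(0,0)\in\overline{\Omega_v}$, \eqref{approx} gives $|V(0,0)|\le Ce^{-R/8}+O(\sigma)$. Put
\[
q(\tau):=V_y(0,\tau),\qquad\xi:=(\nabla_{x'}V(0,0),0),\qquad V_1(x,\tau):=\xi\cdot x+q(\tau)y-\int_\tau^0q .
\]
By \eqref{linear} and \eqref{Vbound}, $V_\tau(0,\tau)=q(\tau)$ and $|\nabla_{x'}V_\tau(0,\tau)|\le N$. Taylor's formula in $x$ then gives $|V-V(0,0)-V_1|\le CNs^2$. Thus
\begin{equation}\label{taylor}
v\ge y+\sigma V_1-\sigma\mathcal E,\qquad\text{and}\qquad v\le y+\sigma V_1+\sigma\mathcal E\ \text{ on }\overline{\Omega_v},
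\end{equation}
where $\mathcal E=CNs^2+Ce^{-R/8}+O(\sigma)$.

Now define
\[
\bar r:=hs,\qquad\bar\nu:=\frac{e_d+\sigma\xi}{|e_d+\sigma\xi|},\qquad\bar a(t):=\big(1+\sigma q(\tau)\big)a(t),\qquad\bar p(x,t):=x\cdot\bar\nu-\int_t^0\bar a .
\]
Then $\bar a$ is $C^1$, $\bar a/a=1+O(\sigma)\ge\frac12$, and $\bar\nu=e_d+\sigma\xi+O(\sigma^2)$. Since $X=-h\tau e_d$, the cylinder $\overline B_{\bar r}\times\{t\le0:\int_t^0\bar a\le\bar r\}$ corresponds to a subset of the region in which \eqref{taylor} holds. In that region,
\[
\frac{\bar a\,\bar p(X+hx,t)}{h\,a}=(1+\sigma q)\Big(y+\sigma\xi\cdot x-\sigma\int_\tau^0q+O(\sigma^2)\Big)=y+\sigma V_1+O(\sigma^2).
\]
So \eqref{taylor} gives the two inequalities of Definition \ref{Dflat} for $\bar a\bar p$, with an error of at most
\[
h\,a\,\sigma\big(\mathcal E+O(\sigma)\big)\le\bar a\,\delta\bar r\cdot\frac{4dR}s\big(\mathcal E+O(\sigma)\big)\le\bar a\,\delta\bar r\,\Big(\frac CR+CR^{d+2}e^{-R/8}+O(\sigma)\Big).
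\]
Fix $R$ large, and then $\bar\delta$ small, so that the last factor is at most $\frac12$ and $\rho:=\bar r/r=R^{-d-2}/(2d)\le\frac18$. Finally, $\bar a\ge a/2\ge L\bar r/(\delta/2)^2$, as Definition \ref{Dflat} requires.
\end{proof}

\section{Non-degeneracy and cone monotonicity}\label{S5}

Iterating Proposition \ref{Pimprove} controls $\nabla u$ in a neighborhood of the free boundary whose size does not depend on $\eps$. Outside this neighborhood interior estimates suffice.

\begin{proof}[Proof of Theorem \ref{TB}]
Let $\delta_0\le\bar\delta$ be small depending on $d$ and $\theta'$. Fix $\theta_0>\theta'$, $r_0$ and $\eps_0$ as in Proposition \ref{Pstart} with $\delta=\delta_0$, and put $r_*:=r_0/2\le\frac1{32}$.

Let $|t_0|<1$ and $x_0\in\Gamma_u(t_0)\cap B_{9/8}$. We apply Propositions \ref{Pstart} and \ref{Pimprove} in the coordinates of Subsection \ref{SSstream}. For all $k\ge0$, the solution is $\delta_k$-flat at scale $r_k$, where $\delta_k:=2^{-k}\delta_0$ and $r_k:=\rho^kr_0$. Let $\nu_k$ be the normals and let $a_k$ be the values of the slopes at the final time. Then
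\[
\nu_0=e_d,\qquad|\nu_{k+1}-\nu_k|+|a_{k+1}/a_k-1|\le C\delta_k,\qquad a_k\ge Lr_k/\delta_k^2 .
\]
For small $\delta_0$ it follows that $|\nu_k-e_d|\le C\delta_0$ and $a_k\ge a_0/2\ge r_0/2$. In the original coordinates, flatness at the final time gives
\begin{equation}\label{expansion}
|u(z,t_0)-a_k(z-x_0)\cdot\nu_k|\le a_k\delta_kr_k\qquad\text{for }z\in\overline{\Omega_u(t_0)}\cap\overline B_{r_k}(x_0).
\end{equation}

(i) Let $x\in\Omega_u(t_0)\cap B_{17/16}$ with $s:=\dist(x,\Gamma_u(t_0))<r_*$. Take for $x_0$ a nearest point of $\Gamma_u(t_0)$, and choose $k$ with $r_{k+1}<2s\le r_k$. Then \eqref{expansion} holds in $B_s(x)$, where $|\Delta u|\le L$. The interior gradient estimate gives
\[
|\nabla u(x,t_0)-a_k\nu_k|\le C\big(a_k\delta_kr_k/s+Ls\big)\le Ca_k\delta_k .
\]
Hence, if $\delta_0$ is small, every unit vector $e\in W_{\theta',e_d}$ satisfies
\[
\partial_eu(x,t_0)\ge a_k(\cos\theta'-C\delta_0)\ge\tfrac14r_0\cos\theta'=:c .
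\]

A continuous non-negative function on an interval is non-decreasing if it has non-negative derivative wherever it is positive. So for each $x_0\in\Gamma_u(t_0)\cap B_1$, the function $u(\cdot,t_0)$ is non-decreasing in $B_{r_*}(x_0)$ in all directions of $W_{\theta',e_d}$. In particular it is positive at $x_0+se_d$ for $0<s<r_*$, and integration gives $u(x_0+se_d,t_0)\ge cs$.

(ii) By the monotonicity just proved, $\Gamma_u(t_0)$ is the graph of a Lipschitz function of $x'$ near each of its points in $B_1$. For $x_0\in\Gamma_u(t_0)\cap B_{9/8}$ let $\nu(x_0):=\lim\nu_k$, so that $|\nu(x_0)-\nu_k|\le C\delta_k$. Define $\gamma$ by $\rho^\gamma=\frac12$. If $z\in\Gamma_u(t_0)$ and $r_{k+1}<|z-x_0|\le r_k$, then \eqref{expansion} yields
\[
|(z-x_0)\cdot\nu(x_0)|\le C\delta_kr_k\le Cr_0^{-\gamma}|z-x_0|^{1+\gamma}.
\]
As $\nu(x_0)$ is close to $e_d$, the graph function has at every point a first order expansion whose remainder is uniformly of order $1+\gamma$. It is therefore $C^{1,\gamma}$.
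\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Fix $|t|<1$, which we drop from the notation, and a unit vector $e\in W_{\theta',e_d}$. It suffices to show that $\partial_eu(x)\ge0$ at each $x\in B_{17/16}$ with $u(x)>0$. By Theorem \ref{TB} we may assume that $u>0$ in $B_{r_*}(x)$. We take $\eps$ much smaller than $r_*$.

Suppose first that $f$ is not constant. Lemma \ref{Lgrowth} gives $u(x)\ge c_0(r_*/2)^{3/2}$. The Schauder estimate gives $|D^2u|\le M$ in $B_{r_*/2}(x)$, with $M$ depending on $d,\bar\gamma,r_*,\|u\|_\infty$ and $\|f\|_{C^{\bar\gamma}}$. By \eqref{mono} and $\alpha<1$, for small $\eps$ we have
\begin{equation}\label{far}
\partial_eu(x)\ge\frac{u(x+\eps e)-u(x)}\eps-M\eps\ge\eps^\alpha u(x)-M\eps\ge\tfrac12\eps^\alpha u(x)>0 .
\end{equation}

For constant $f$ we use Caffarelli's argument \cite[Corollary 11.16]{CS}. For $s\in[\eps,3\eps]$ the function $D_s:=u(\cdot+se)-u$ is harmonic and non-negative in $B_{r_*/2}(x)$. If $s\le2\eps$, then \eqref{mono} and Harnack's inequality give
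\[
D_s(x)\le D_{3\eps}(x)=\sum_{j=0}^2D_\eps(x+j\eps e)\le CD_\eps(x+\eps e).
\]
Since $|\nabla D_s(x)|\le CD_s(x)/r_*$, we obtain
\[
\eps\,\partial_eu(x)=D_\eps(x+\eps e)-\int_\eps^{2\eps}\partial_eD_s(x)\,ds\ge\Big(1-\frac{C\eps}{r_*}\Big)D_\eps(x+\eps e)\ge0 .\qedhere
\]
\end{proof}

\begin{remark}\label{Rfar}
In the setting of Theorem \ref{TA}, the gradient can also be bounded from below away from the free boundary. If $f$ is not constant, \eqref{far} gives a bound of order $\eps^\alpha$. If $f$ is constant, $\partial_yu$ is harmonic and non-negative in $\Omega_u(t)\cap B_{17/16}$. Harnack's inequality then extends the bound for $\partial_yu$ in Theorem \ref{TB}(i), with a smaller constant, to $\Omega_u(t)\cap B_1$ whenever $\Gamma_u(t)$ meets $B_1$. The solution $u\equiv1$, $f=0$ shows that the presence of a free boundary is needed here.
\end{remark}

\end{document}
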